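\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MY}{MY}
\DeclareMathOperator{\PU}{PU}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xs}{X^{\ast}}
\newcommand{\B}{\mathbb{B}^{n}}

\title[Uniformization by the K\"ahler--Ricci flow]{Uniformization of varieties with log-canonical singularities by the K\"ahler--Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cadorel. Consider a projective variety with isolated singularities and ample canonical divisor, which has a log-resolution with all discrepancies equal to \(-1\). If it achieves equality in the Miyaoka--Yau inequality, then it is the Baily--Borel--Mok compactification of a ball quotient.

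The proof runs the K\"ahler--Ricci flow on the smooth locus. Near the singularities, the Ricci potential is a positive proper solution of a linear heat equation, and the theorem follows from two elementary estimates on this function. No Higgs bundles, Hodge theory or special varieties are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\Gamma\) be a torsion-free lattice of automorphisms of the unit ball \(\B\), with \(n \geq 2\). By adding one point to each cusp of \(\B/\Gamma\), one obtains a normal projective variety, the Baily--Borel--Mok compactification \cite{BB66, Mok12}. One would like to recognize these varieties from their singularities and their Chern numbers. For surfaces, this was done by R.~Kobayashi \cite{Kob85}. In higher dimension, Cadorel proved the following criterion, which is the main result of \cite{Cad24}.

\begin{thm}[Cadorel] \label{thm:main}
Let \(\Xs\) be a complex projective variety of dimension \(n \geq 2\), whose singularities are isolated and log-canonical, and such that \(K_{\Xs}\) is ample. Denote by \(X\) its smooth locus. Suppose that
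\begin{enumerate}[(a)]
\item on some log-resolution of \(\Xs\), all the exceptional divisors have discrepancy \(-1\);
\item the number \(\MY(\Xs) = \big(2(n+1)\,c_{2} - n\,c_{1}^{2}\big) \cdot K_{\Xs}^{n-2}\) is zero (see Section~\ref{sec:setting}).
\end{enumerate}
Then \(X \cong \B/\Gamma\) for a torsion-free lattice \(\Gamma \subset \PU(n,1)\), and this isomorphism identifies \(\Xs\) with the Baily--Borel--Mok compactification of \(\B/\Gamma\).
\end{thm}

The purpose of this article is to give a simpler proof. We derive Theorem~\ref{thm:main} from a quantitative statement that only assumes (a). For a K\"ahler metric \(\omega = i g_{a\bar{b}}\, dz_{a} \wedge d\bar{z}_{b}\), put
\[
W_{a\bar{b}c\bar{d}} = R_{a\bar{b}c\bar{d}} + \tfrac{1}{n+1}\big(g_{a\bar{b}}\,g_{c\bar{d}} + g_{a\bar{d}}\,g_{c\bar{b}}\big).
\]
This tensor vanishes exactly when \(\omega\) is locally isometric to the invariant metric of \(\B\), normalized by \(\Ric \omega = -\omega\).

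\begin{thm} \label{thm:metric}
Keep all the hypotheses of Theorem~\ref{thm:main} except (b). Then \(X\) carries a {\em complete} K\"ahler metric \(\omega_{\infty}\) of finite volume, such that \(\Ric \omega_{\infty} = -\omega_{\infty}\) and
\begin{equation} \label{eq:main}
(n+1) \int_{X} |W(\omega_{\infty})|^{2}\, \omega_{\infty}^{n} \;\leq\; (2\pi)^{n}\, n(n-1)\, \MY(\Xs).
\end{equation}
\end{thm}

The metric \(\omega_{\infty}\) is the limit of the normalized K\"ahler--Ricci flow \((\omega_{t})\), started from a metric of Poincar\'e type. The convergence is only locally uniform, so two things could go wrong near a singular point. The limit could be incomplete, and the tensor \(\Ric \omega_{t} + \omega_{t}\), which enters the Chern--Weil formula with a bad sign, could concentrate there.

Both are ruled out by means of one function. Let \(\Omega\) be the volume form given by a local generator of a multiple of \(K_{\Xs}\), and let \(v = \log(\Omega/\omega_{t}^{n})\). Near the singular point, one has
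\[
(\partial_{t} - \Delta)\, v = n
\qquad \text{and} \qquad
\ddb v = \Ric \omega_{t},
\]
and (a) forces \(v\) to tend to \(+\infty\), uniformly in \(t\). The maximum principle applied to \(-\Delta \log v\) shows that \(\log v\) is Lipschitz in the limit, which gives completeness. Differentiating \(\int v |\nabla v|^{2}\) bounds \(\int v \,|\!\Ric|^{2}\) along a sequence of times, which prevents concentration.

\subsection{Comparison with earlier work}

\begin{enumerate}
\item The proof in \cite{Cad24} first builds an \'etale period map \(\widetilde{X} \to \B\). This uses the polystability of the tangent sheaf, a restriction theorem for Higgs sheaves, Simpson's correspondence and a Lefschetz theorem. The map is then studied at the boundary with the nilpotent orbit theorem, the extension theorem of Hacon--McKernan, Campana's orbifold additivity, and the isotriviality of variations of Hodge structures on special varieties. We use none of these. Our main outside inputs are the existence criterion for the flow \cite{LZ11} and its interior regularity \cite{ShW12}. Both are general facts on the flow, and neither concerns singular varieties or the completeness of a limit.

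\item Uniformizing an open variety with a K\"ahler--Einstein metric and the Chern--Weil formula is the approach of Kobayashi \cite{Kob85}, Tian--Yau \cite{TY87}, Tsuji \cite{Tsu88b} and Yau \cite{Yau93}. As pointed out in \cite{Cad24}, completeness is the delicate point when the log-canonical bundle is not ample.

\item The existence of a complete K\"ahler--Einstein metric on \(X\) is not new. Fu--Song \cite{FS26} recently showed that, for the metric of Berman--Guenancia \cite{BG14} on any log-canonical pair, the non-klt locus is at infinite distance; see also \cite{DFS23, CS26} for particular singularities. The principle we follow is already in their work: the potential is bounded on metric balls, but diverges at the singularities. They obtain the bound from a dlt modification and the theory of RCD structures on klt varieties. In our narrower setting, the computation of Proposition~\ref{prop:complete} is enough. The inequality \eqref{eq:main} requires a separate argument in either approach.

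\item The barrier method of Section~\ref{sec:flow} is due to Tsuji \cite{Tsu88a} and Tian--Zhang \cite{TZ06}; see \cite{CGLS19} for the flow on log-canonical varieties. Proposition~\ref{prop:complete} is a variant of the Li--Yau inequality \cite{LY86}, and estimates of this kind on a Ricci potential go back to Perelman \cite{ST08}. The idea of proving the Miyaoka--Yau inequality along times where \(\Ric \omega_{t} + \omega_{t} \to 0\) in \(L^{2}\) comes from Y.~Zhang's work \cite{YZh09} on smooth minimal models of general type. On these, the Ricci potential and the scalar curvature stay bounded \cite{ZZh09}. Here the potential is unbounded, and Proposition~\ref{prop:L2} uses it as a weight, in place of a scalar curvature bound.
\end{enumerate}

The other results of \cite{Cad24} (the inequality without hypothesis (a), the counter-examples, and special chain connectedness) are not reproved here.

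\subsection{Organization of the article}

\begin{enumerate}
\item Section~\ref{sec:notation}: We fix the notation and recall some classical formulas.
\item Section~\ref{sec:flow}: We construct the flow and its limit.
\item Section~\ref{sec:asymptotic}: We prove the two estimates on \(v\). This is the heart of the argument.
\item Section~\ref{sec:unif}: We prove Theorems~\ref{thm:metric} and \ref{thm:main}. We also recover a second formulation of Theorem~\ref{thm:main} given in \cite{Cad24}, in terms of period maps.
\item Section~\ref{sec:topology}: This contains the elementary lemma that identifies the compactification.
\end{enumerate}

\section{Notation and preliminary remarks} \label{sec:notation}

The ampleness of \(K_{\Xs}\) plays no role in this section.

\subsection{The resolution} \label{sec:setting}

Let \(\pi : \Xb \to \Xs\) be the log-resolution given by (a). As in \cite{Cad24}, resolutions are projective. The exceptional locus \(D = \sum_{j} D_{j}\) is a simple normal crossing divisor, and
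\[
L := K_{\Xb} + D = \pi^{\ast} K_{\Xs}.
\]
An exceptional divisor whose center meets \(X\) has positive discrepancy, so \(\pi\) identifies \(\Xb - D\) with \(X\). We set
\[
\MY(\Xs) = \big(2(n+1)\,c_{2} - n\,c_{1}^{2}\big)\big(T_{\Xb}(-\log D)\big) \cdot L^{n-2}.
\]
If \(n \geq 3\), a multiple of \(L^{n-2}\) is represented by a complete intersection surface contained in \(X\), on which \(T_{\Xb}(-\log D) = T_{X}\). Hence this is the number defined in \cite[Section~3]{Cad24}, in every dimension.

\subsection{A volume form}

Choose \(r \geq 1\) such that \(rK_{\Xs}\) is Cartier, and a generator \(\sigma\) of \(\mathcal{O}(rK_{\Xs})\) near each singular point. A partition of unity gives a smooth positive volume form \(\Omega\) on \(X\) that equals \(|\sigma|^{2/r}\) near each of these points. Then
\[
\chi := \ddb \log \Omega
\quad \text{has {\em compact support} } \Sigma \subset X.
\]
Let \(s_{j}\) be a section of \(\mathcal{O}(D_{j})\) defining \(D_{j}\), and fix smooth metrics with \(|s_{j}| \leq 1\). By (a), the form \(\prod_{j} |s_{j}|^{2}\, \Omega\) extends to a smooth positive volume form on \(\Xb\). In other words, \(\Omega^{-1}\) is a smooth metric on \(L\), with curvature \(\chi \in 2\pi c_{1}(L)\).

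\subsection{Metrics of Poincar\'e type} \label{sec:poincare}

For \(A \geq 1\), put \(\lambda_{j} = A - \log |s_{j}|^{2}\) and \(\ell_{A} = 2\sum_{j} \log \lambda_{j}\). Let \(\theta\) be a K\"ahler form on \(\Xb\). It is classical \cite{CG72, Kob84} that for all large \(A\), the form
\begin{equation} \label{eq:CG}
\theta - \ddb \ell_{A} = \theta - 2\sum_{j} \frac{\ddb \lambda_{j}}{\lambda_{j}} + 2 \sum_{j} \frac{i\partial \lambda_{j} \wedge \overline{\partial} \lambda_{j}}{\lambda_{j}^{2}}
\end{equation}
is a complete K\"ahler metric on \(X\), whose curvature is bounded with all its covariant derivatives. On a small polydisk where \(D = \{z_{1} \cdots z_{k} = 0\}\), it is equivalent to
\[
\sum_{j \leq k} \frac{i\,dz_{j} \wedge d\bar{z}_{j}}{|z_{j}|^{2} \log^{2} |z_{j}|} + \sum_{j > k} i\,dz_{j} \wedge d\bar{z}_{j}.
\]

From now on, \(\theta\) is the curvature of a positive metric on an ample line bundle \(H\). We fix a large \(A\), and write \(\ell = \ell_{A}\) and \(\omega_{0} = \theta - \ddb \ell\). The function \(\ell \geq 0\) is proper on \(X\), and all its powers are integrable against \(\omega_{0}^{n}\).

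Call a tensor {\em tame} if it is bounded with all its covariant derivatives, with respect to \(\omega_{0}\). On a polydisk as above, number the components so that \(D_{j} = \{z_{j} = 0\}\) for \(j \leq k\). Put \(e_{j} = z_{j}\partial/\partial z_{j}\) for \(j \leq k\), and \(e_{j} = \partial/\partial z_{j}\) for \(j > k\); this is a frame of \(T_{\Xb}(-\log D)\). A function is tame there when it stays bounded under repeated differentiation along the fields \(\lambda_{j}e_{j}\) \((j \leq k)\), \(e_{j}\) \((j > k)\) and their conjugates. Thus smooth forms on \(\Xb\) are tame, and so are \(1/\lambda_{j}\), \(\bar{z}_{j}\lambda_{j}^{2}\), \(d\log \lambda_{j}\) and \(\ell_{A'} - \ell\).

\begin{lem} \label{lem:good}
The function \(\log(\Omega/\omega_{0}^{n}) - \ell\) is tame. So are the entries of the connection matrix of \(\omega_{0}\) in the frame \((e_{j})\).
\end{lem}

\begin{proof}
Let \(h = (g_{0}(e_{a}, \bar{e}_{b}))_{a,b}\) and \(\Lambda = \mathrm{diag}(\lambda_{1}, \dotsc, \lambda_{k}, 1, \dotsc, 1)\). If \(b \leq k\), the contraction of \(\bar{e}_{b}\) with a smooth form is a smooth multiple of \(\bar{z}_{b}\), and so is \(\bar{e}_{b}(\lambda_{j}) + \delta_{bj}\). Hence \eqref{eq:CG} shows that \(M = h\Lambda^{2}\) has tame entries. The comparison with the model metric bounds \(\det M\) from below, so \(\log \det M\) and \(M^{-1}\) are tame. The function of the statement is \(-\log \det M\) up to a smooth function, and the connection matrix is
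\[
\partial h\, h^{-1} = \partial M\, M^{-1} - 2 M (\partial \log \Lambda) M^{-1}. \qedhere
\]
\end{proof}

We will integrate by parts with Gaffney's theorem \cite{Gaf54}: on a complete oriented Riemannian manifold, \(\int d\beta = 0\) for any smooth form \(\beta\) of codegree one such that \(|\beta|\) and \(|d\beta|\) are integrable.

\subsection{Evolution equations}

We write \(\Delta f = g^{a\bar{b}} f_{a\bar{b}}\), \(|\nabla f|^{2} = g^{a\bar{b}} f_{a} f_{\bar{b}}\), \(S = \tr_{\omega} \Ric\) and \(\Box = \partial_{t} - \Delta\). Let \(\omega = \omega_{t}\) solve the normalized K\"ahler--Ricci flow
\begin{equation} \label{eq:flow}
\partial_{t} \omega = -\Ric \omega - \omega.
\end{equation}
Let \(f\) be a real function of space and time, and let \(\omega'\) be a fixed K\"ahler metric with curvature \(R'\). We have the following standard pointwise formulas (see e.g.\ \cite{SW13}); the last two are those of Bochner and of Chern--Lu.
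\begin{align}
\Box S &= |\!\Ric|^{2} + S = |\!\Ric + \omega|^{2} - (S + n), \label{eq:scal} \\
\Box |\nabla f|^{2} &\leq |\nabla f|^{2} - |\ddb f|^{2} + 2\,\mathrm{Re}\langle \nabla \Box f, \nabla f \rangle, \label{eq:bochner} \\
\Box \log \tr_{\omega} \omega' &\leq 1 + g^{a\bar{b}} g^{c\bar{d}} R'_{a\bar{b}c\bar{d}} \,/ \tr_{\omega} \omega'. \label{eq:chernlu}
\end{align}

\section{K\"ahler--Ricci flow and limiting metric} \label{sec:flow}

\subsection{Existence}

We use the following case of \cite[Theorem~4.1]{LZ11}.

\begin{thm*}[Lott--Zhang]
Let \(\omega_{0}\) be a complete K\"ahler metric with tame curvature. Suppose that for each \(T > 0\), there is a tame function \(f_{T}\) such that
\[
e^{-T}\omega_{0} - (1 - e^{-T}) \Ric \omega_{0} + \ddb f_{T}
\]
is a K\"ahler metric equivalent to \(\omega_{0}\). Then \eqref{eq:flow} has a solution \((\omega_{t})_{t \geq 0}\) starting from \(\omega_{0}\). The metrics \(\omega_{t}\) are tame and equivalent to \(\omega_{0}\), uniformly on bounded time intervals.
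\end{thm*}

Let us check the hypothesis. Put \(\theta_{t} = e^{-t}\theta + (1 - e^{-t})\chi\). As \(L\) is nef, the class of \(\theta_{T}\) contains a K\"ahler form \(\theta'\). By Lemma~\ref{lem:good}, the three forms
\[
e^{-T}\omega_{0} - (1 - e^{-T}) \Ric \omega_{0},
\qquad \theta_{T} - \ddb \ell,
\qquad \theta' - \ddb \ell_{A'}
\]
differ by \(\ddb\) of tame functions. For large \(A'\), the last one is a metric equivalent to \(\omega_{0}\). So the flow exists on \(X \times [0, \infty)\).

The maximum principle holds for bounded functions on \(X \times [0, T]\), as one sees by perturbing them with \(\epsilon(\ell + ct)\), where \(c > \sup |\Delta \ell|\). In the sequel, the constants \(C, C_{0}, C_{1}, \dotsc\) do not depend on time.

\subsection{The Ricci potential}

Define \(v = v_{t} = \log(\Omega/\omega_{t}^{n})\). By Lemma~\ref{lem:good}, the function \(v - \ell\) is tame, uniformly on bounded time intervals. The definition gives
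\begin{equation} \label{eq:v}
\ddb v = \Ric + \chi,
\qquad \partial_{t} v = S + n,
\qquad \Box v = n - \tr_{\omega} \chi.
\end{equation}
Thus \eqref{eq:flow} reads \(\partial_{t}\omega + \omega = \chi - \ddb v\), which integrates to
\begin{equation} \label{eq:class}
\omega_{t} = \theta_{t} - \ddb \varphi_{t},
\qquad
\varphi_{t} = e^{-t}\ell + \int_{0}^{t} e^{s-t} v_{s}\, ds.
\end{equation}
Note that \(d\varphi_{t}\) is bounded for each \(t\).

By \eqref{eq:scal}, we have \(\Box(e^{t}(S + n)) \geq 0\), so the maximum principle yields
\begin{equation} \label{eq:lowerS}
\partial_{t} v = S + n \geq -C_{0}e^{-t}
\end{equation}
for some \(C_{0} > 0\). Hence \(v_{t} \geq v_{0} - C_{0}\). After multiplying \(\Omega\) by a constant, we may assume that
\begin{equation} \label{eq:lowerv}
v \geq \ell + 2 \quad \text{on } X \times [0, \infty).
\end{equation}
Since \(x^{2}e^{-x}\) decreases on \([2, \infty)\), we obtain
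\begin{equation} \label{eq:moment}
\int_{X} v^{2}\, \omega_{t}^{n} = \int_{X} v^{2}e^{-v}\, \Omega \leq \int_{X} (\ell + 2)^{2}e^{-\ell - 2}\, \Omega < \infty.
\end{equation}

\subsection{Convergence}

\begin{prop} \label{prop:convergence}
As \(t \to \infty\), the metrics \(\omega_{t}\) and the functions \(v_{t}\) converge in \(\mathcal{C}^{\infty}_{\mathrm{loc}}(X)\) to a K\"ahler metric \(\omega_{\infty}\) and a function \(v_{\infty}\). The metric \(\omega_{\infty}\) has finite volume, and \(\Ric \omega_{\infty} = -\omega_{\infty}\).
\end{prop}

\begin{proof}
{\em Step 1. We construct a barrier.} As \(K_{\Xs}\) is ample, the sheaf \(\pi_{\ast}(H^{-1}(-D)) \otimes \mathcal{O}(mK_{\Xs})\) is globally generated for some positive multiple \(m\) of \(r\). This provides sections \(\tau_{1}, \dotsc, \tau_{N}\) of \(L^{m} \otimes H^{-1}\) that vanish on \(D\) and have no common zero on \(X\). The function \(\psi = \log \sum_{i} |\tau_{i}|^{2} - \ell\) is smooth on \(X\), and
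\[
m\chi + \ddb \psi \geq \theta - \ddb \ell = \omega_{0},
\qquad
m\ell + \psi \longrightarrow -\infty \ \text{ along } D.
\]

\noindent
{\em Step 2. We bound the metrics on compact sets.} By \eqref{eq:v}, \eqref{eq:chernlu} and the bound on the curvature of \(\omega_{0}\), there is \(C_{1} > 0\) such that
\[
\Box(mv + \psi) \leq mn - \tr_{\omega}\omega_{0},
\qquad
\Box \log \tr_{\omega}\omega_{0} \leq 1 + C_{1}\tr_{\omega}\omega_{0}.
\]
So \(Q = \log \tr_{\omega}\omega_{0} + (C_{1} + 1)(mv + \psi)\) satisfies \(\Box Q \leq C_{2} - \tr_{\omega}\omega_{0}\), with \(C_{2} \geq n\).

On \(X \times [0, T]\), the function \(Q\) tends uniformly to \(-\infty\) along \(D\), so it has a maximum. At that point \(\tr_{\omega}\omega_{0} \leq C_{2}\), whether \(t = 0\) or \(t > 0\). It follows that \(v = v_{0} + \log(\omega_{0}^{n}/\omega^{n}) \leq \ell + C\) at that point. Since \(m\ell + \psi\) is bounded from above, the maximum of \(Q\) is bounded independently of \(T\). With \eqref{eq:lowerv}, this gives
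\[
\tr_{\omega_{t}}\omega_{0} \leq Ce^{-(C_{1} + 1)\psi}
\qquad \text{and} \qquad
\omega_{t}^{n} \leq C\omega_{0}^{n}.
\]
Thus, on each compact subset of \(X\), the metrics \(\omega_{t}\) are uniformly equivalent to \(\omega_{0}\).
\medskip

\noindent
{\em Step 3. We pass to the limit.} Recall the interior estimates of \cite{ShW12}. If a K\"ahler--Ricci flow is uniformly equivalent to the euclidean metric on a coordinate ball during a time interval of fixed length, then at the final time, each derivative of the metric is bounded on a smaller ball in terms of the equivalence constant. We apply this on the intervals \([t-1, t]\), where \eqref{eq:flow} is a bounded rescaling of the unnormalized flow. Hence \(\omega_{t}\) and \(v_{t}\) are bounded in \(\mathcal{C}^{\infty}_{\mathrm{loc}}(X)\).

By \eqref{eq:lowerS}, the function \(v_{t} - C_{0}e^{-t}\) is non-decreasing in \(t\), so \(v_{t}\) has a limit \(v_{\infty}\) in \(\mathcal{C}^{\infty}_{\mathrm{loc}}(X)\). By \eqref{eq:class}, \(\omega_{t}\) tends to \(\omega_{\infty} = \chi - \ddb v_{\infty}\), which is positive by Step~2. By \eqref{eq:v}, this form equals \(-\Ric \omega_{\infty}\). Its volume is finite by \eqref{eq:lowerv}.
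\end{proof}

\section{Asymptotic behavior near the singularities} \label{sec:asymptotic}

Outside the compact set \(\Sigma\), the equations \eqref{eq:v} become
\begin{equation} \label{eq:heat}
\Box v = n, \qquad \ddb v = \Ric, \qquad \Delta v = S.
\end{equation}
On \(\Sigma\), all the quantities considered below are bounded independently of \(t\), by Proposition~\ref{prop:convergence}.

\subsection{The pointwise estimate}

\begin{prop} \label{prop:complete}
The function \(\log v_{\infty}\) has bounded gradient with respect to \(\omega_{\infty}\). In particular, \(\omega_{\infty}\) is complete.
\end{prop}

\begin{proof}
Let \(w = \log v\), \(F = -\Delta w\) and \(\mathcal{L} = \Box - 2\,\mathrm{Re}\langle \nabla\, \cdot\,, \nabla w \rangle\). Outside \(\Sigma\), we have
\[
\Box w = \frac{n}{v} + |\nabla w|^{2},
\qquad
F = |\nabla w|^{2} - \frac{S}{v}.
\]
Apply \eqref{eq:bochner} to \(w\), noting that \(|\ddb w|^{2} \geq F^{2}/n\), and apply the quotient rule to \eqref{eq:scal}:
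\[
\mathcal{L}|\nabla w|^{2} \leq |\nabla w|^{2} - \frac{F^{2}}{n} - \frac{2n}{v}|\nabla w|^{2},
\qquad
\mathcal{L}\Big(\frac{S}{v}\Big) = \frac{|\!\Ric|^{2} + S}{v} - \frac{nS}{v^{2}}.
\]
Subtracting, and dropping the term \(-(n|\nabla w|^{2} + |\!\Ric|^{2})/v\), we get
\begin{equation} \label{eq:liyau}
\mathcal{L}F \leq \Big(1 - \frac{n}{v}\Big)F - \frac{F^{2}}{n} \qquad \text{outside } \Sigma.
\end{equation}

On \(X \times [0, T]\), the functions \(|\nabla v|\) and \(S\) are bounded, so \(F\) tends uniformly to \(0\) along \(D\) by \eqref{eq:lowerv}. If the supremum of \(F\) is positive, it is therefore attained. If this happens on \(\Sigma\) or at \(t = 0\), it is bounded independently of \(T\). Otherwise \(\mathcal{L}F \geq 0\) at that point, and \eqref{eq:liyau} gives \(F \leq n\). Hence \(F \leq C\) on \(X \times [0, \infty)\).

Now let \(t \to \infty\). Since \(S \to -n\), we find \(|\nabla \log v_{\infty}|^{2} \leq C\) outside \(\Sigma\), and so on all of \(X\). By \eqref{eq:lowerv}, the function \(\log v_{\infty}\) is proper. Thus the closed bounded subsets of \((X, \omega_{\infty})\) are compact.
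\end{proof}

\subsection{The integral estimate}

\begin{prop} \label{prop:L2}
There is a sequence \(t_{j} \to \infty\) along which
\(
\int_{X} |\!\Ric + \omega|^{2}\, \omega^{n} \to 0.
\)
\end{prop}

\begin{proof}
All integrals are taken against \(\omega_{t}^{n}\). Put \(P = |\nabla v|^{2}\), \(q = S + n\) and \(E(t) = \int_{X} vP\). On a bounded time interval, all the integrands and primitives below are \(O((1 + \ell)^{2})\). We may therefore differentiate under the integral sign, and integrate by parts by Gaffney's theorem.
\medskip

\noindent
{\em Step 1. \(E\) is bounded.} We have \(\Delta v \geq -C\) by \eqref{eq:lowerS} and \eqref{eq:heat}. Hence, by \eqref{eq:moment},
\[
0 \leq 2E = -\int_{X} v^{2}\Delta v \leq C\int_{X} v^{2} \leq C.
\]

\noindent
{\em Step 2. We differentiate \(E\).} We have \(\partial_{t}v = q\) and \(\partial_{t}(\omega^{n}) = -q\,\omega^{n}\). Outside \(\Sigma\), \eqref{eq:bochner} and \eqref{eq:heat} give \(\partial_{t}P \leq \Delta P + P - |\!\Ric|^{2}\) and \(\Delta v \leq q\). Using \(\int_{X} v\Delta P = \int_{X} P\Delta v\), we obtain
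\begin{align*}
E' &\leq C + \int_{X} \big( qP + v\Delta P + vP - v\,|\!\Ric|^{2} - qvP \big) \\
&\leq C + E - \int_{X} (v - 2)\,qP - \int_{X} v\,|\!\Ric|^{2}.
\end{align*}
Since \(v \geq 2\) and \(q \geq -C_{0}\), we have \(-(v - 2)qP \leq C_{0}vP\). So Step~1 yields
\[
E' \leq C - \int_{X} v\,|\!\Ric|^{2}.
\]

\noindent
{\em Step 3. Conclusion.} Integrate this over \([j, j+1]\). As \(E\) is bounded, there is \(t_{j} \in [j, j+1]\) at which \(\int_{X} v\,|\!\Ric|^{2} \leq C\). By \eqref{eq:moment}, we also have \(\int_{X} v\,|\!\Ric + \omega|^{2} \leq C\) at that time. Since \(v \geq \ell\), it follows that for all \(N > 0\) and all \(j\),
\[
\int_{\{\ell > N\}} |\!\Ric + \omega|^{2} \leq \frac{C}{N} \qquad \text{at time } t_{j}.
\]
On the compact set \(\{\ell \leq N\}\), the integral tends to \(0\) by Proposition~\ref{prop:convergence}. Let \(j \to \infty\), and then \(N \to \infty\).
\end{proof}

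\section{Miyaoka--Yau inequality and uniformization} \label{sec:unif}

\subsection{Chern forms}

For a connection \(\nabla\), let \(\mu(\nabla)\) be the Chern--Weil form of \(2(n+1)c_{2} - nc_{1}^{2}\). For a K\"ahler metric \(\omega\), we write \(\mu(\omega)\) for the form of its Chern connection. The next lemma is a case of Mumford's argument on good metrics \cite{Mum77}.

\begin{lem} \label{lem:chern}
As \(t \to \infty\), the integral \(\int_{X} \mu(\omega_{t}) \wedge \omega_{t}^{n-2}\) tends to \((2\pi)^{n-2}\MY(\Xs)\).
\end{lem}

\begin{proof}
The forms \(\mu\) of two connections differ by \(d\gamma\), where the transgression form \(\gamma\) is a universal polynomial in the entries of their difference and of their two curvatures, in any frame. Fix a smooth connection \(\overline{\nabla}\) on \(T_{\Xb}(-\log D)\). For the pair \((\overline{\nabla}, \omega_{0})\), these entries are bounded forms in the frames \((e_{j})\), by Lemma~\ref{lem:good}. For the pair \((\omega_{0}, \omega_{t})\), they are bounded in \(\omega_{0}\)-unitary frames, because \(\omega_{t}\) is tame and equivalent to \(\omega_{0}\).

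Hence, for fixed \(t\), the form \(\mu(\omega_{t}) - \mu(\overline{\nabla})\) is bounded and has a bounded primitive. The same holds for \(\omega_{t} - \theta_{t}\), by \eqref{eq:class}. Since \(\omega_{0}\) is complete and has finite volume, Gaffney's theorem gives
\[
\int_{X} \mu(\omega_{t}) \wedge \omega_{t}^{n-2} = \int_{\Xb} \mu(\overline{\nabla}) \wedge \theta_{t}^{n-2}.
\]
Finally, \(\theta_{t}\) tends to \(\chi \in 2\pi c_{1}(L)\).
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
After Propositions~\ref{prop:convergence} and \ref{prop:complete}, only \eqref{eq:main} remains. Any K\"ahler metric satisfies the classical identity \cite{CO75}
\[
4\pi^{2}n(n-1)\, \mu(\omega) \wedge \omega^{n-2} = \big( (n+1)|R|^{2} - (n+2)|\!\Ric|^{2} + S^{2} \big)\, \omega^{n},
\]
where \(|R|^{2} = \sum |R_{a\bar{b}c\bar{d}}|^{2}\) in a unitary frame. Now \((n+1)|W|^{2} = (n+1)|R|^{2} + 4S + 2n\) and \(|\!\Ric + \omega|^{2} = |\!\Ric|^{2} + 2S + n\). So the right-hand side equals
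\[
\big( (n+1)|W|^{2} + (S + n)^{2} - (n+2)|\!\Ric + \omega|^{2} \big)\, \omega^{n}.
\]
Consequently, for \(\omega = \omega_{t}\),
\[
(n+1)\int_{X} |W|^{2}\, \omega^{n} \leq 4\pi^{2}n(n-1)\int_{X} \mu(\omega) \wedge \omega^{n-2} + (n+2)\int_{X} |\!\Ric + \omega|^{2}\, \omega^{n}.
\]
Take \(t = t_{j}\) and let \(j \to \infty\). Lemma~\ref{lem:chern}, Proposition~\ref{prop:L2} and Fatou's lemma give \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (b) and \eqref{eq:main}, we have \(W(\omega_{\infty}) = 0\). So the complete metric \(\omega_{\infty}\) has constant negative holomorphic sectional curvature, and the universal cover of \(X\) is holomorphically isometric to \(\B\) \cite[Chapter~IX, Section~7]{KN69}. Thus \(X = \B/\Gamma\), where \(\Gamma \subset \PU(n,1)\) is discrete and acts freely. It is torsion-free, since an element of finite order has a fixed point. It is a lattice, since \(\omega_{\infty}\) has finite volume.

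Both \(\Xs\) and the Baily--Borel--Mok compactification are normal and compact, and are obtained by adding finitely many points to \(X\). They are isomorphic by Lemma~\ref{lem:ends} below.
\end{proof}

\subsection{The formulation with a period map}

In \cite[Section~8]{Cad24}, the theorem is stated in another form, where an \'etale period map is given in advance. It also follows from Proposition~\ref{prop:complete}. This subsection is not needed for Theorem~\ref{thm:main}.

\begin{prop}
Let \(\Xs\) be a projective variety of dimension \(n \geq 2\), with isolated log-canonical singularities, that satisfies (a). Let \(\Phi : \widetilde{X} \to \B\) be an \'etale holomorphic map, equivariant under a representation \(\pi_{1}(X) \to \PU(n,1)\). Then the metric \(\omega'\) induced by \(\Phi\) on \(X\) is complete, and \(\Phi\) is a biholomorphism.
\end{prop}

\begin{proof}
Normalize \(\omega'\) so that \(W(\omega') = 0\). Then \(\omega' = \chi + \ddb u\), with \(u = \log(\omega'^{n}/\Omega)\). The Schwarz lemma on the universal covers of the punctured polydisks gives \(\omega' \leq C\omega_{0}\), and so \(u \leq C - \ell\).
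\medskip

\noindent
{\em Step 1. \(K_{\Xs}\) is ample.} Near a singular point, \(u\) is strictly plurisubharmonic and tends to \(-\infty\). Replace it there by a regularized maximum \(\tilde{u}\) of \(u\) and \(\|z\|^{2} - N\), where \(z\) is a local embedding and \(N \gg 0\). Then \(e^{-\tilde{u}}\Omega^{-1}\) is a smooth positive metric on \(K_{\Xs}\), which is therefore ample by Grauert's embedding theorem \cite{Gra62}. So Sections~\ref{sec:flow} and \ref{sec:asymptotic} apply.
\medskip

\noindent
{\em Step 2. We show that \(\omega' = \omega_{\infty}\).} Let \(x = \tr_{\omega}\omega'\). By \eqref{eq:chernlu} and \(|\omega'|^{2} \geq x^{2}/n\), we have
\begin{equation} \label{eq:royden}
\Box x \leq x - \frac{x^{2} + |\omega'|^{2}}{n+1} \leq x - \frac{x^{2}}{n} \leq n - x.
\end{equation}
The maximum principle gives \(x \leq n + Ce^{-t}\). On the other hand, by \eqref{eq:class} and Gaffney's theorem,
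\[
\int_{X} (x - n)\, \omega_{t}^{n} = n\int_{X} (\omega' - \theta_{t}) \wedge \theta_{t}^{n-1} \longrightarrow n\int_{X} \ddb u \wedge \chi^{n-1} = 0,
\]
since \(\chi\) has compact support. Fatou's lemma applied to \(n + Ce^{-t} - x\) shows that \(\tr_{\omega_{\infty}}\omega' = n\). The first inequality of \eqref{eq:royden}, for the constant solution \(\omega_{\infty}\), now reads \(|\omega'|^{2} \leq n\). Hence \(|\omega' - \omega_{\infty}|^{2} = |\omega'|^{2} - n \leq 0\).

So \(\omega'\) is complete. A local isometry with complete source is a covering, and \(\B\) is simply connected, so \(\Phi\) is a biholomorphism.
\end{proof}

\section{A result from topology} \label{sec:topology}

The following fact is well known.

\begin{lem} \label{lem:ends}
Let \(Y_{1}\), \(Y_{2}\) be normal compact complex spaces that both contain \(X\) as a dense open subset with finite complement. Then the identity of \(X\) extends to an isomorphism \(Y_{1} \cong Y_{2}\).
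\end{lem}

\begin{proof}
Let \(p \in Y_{1} - X\). By normality, \(p\) has a decreasing basis of neighborhoods \(V_{i}\) such that each \(V_{i} - \{p\}\) is a connected subset of \(X\). The closures of these sets in \(Y_{2}\) are compact and connected, so their intersection is non-empty and connected. It does not meet \(X\), hence it is a single point. Thus the identity extends continuously to \(Y_{1} \to Y_{2}\), and the extension is holomorphic by Riemann's theorem on normal spaces. Exchanging \(Y_{1}\) and \(Y_{2}\) gives its inverse.
\end{proof}

\begin{thebibliography}{CGLS19}

\bibitem[BB66]{BB66} W.~L. Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966).

\bibitem[BG14]{BG14} R.~Berman and H.~Guenancia, \emph{K\"ahler--Einstein metrics on stable varieties and log canonical pairs}, Geom. Funct. Anal. \textbf{24} (2014).

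\bibitem[Cad24]{Cad24} B.~Cadorel, \emph{Uniformization of varieties with log-canonical singularities}, arXiv:2408.17120.

\bibitem[CG72]{CG72} J.~Carlson and P.~Griffiths, \emph{A defect relation for equidimensional holomorphic mappings between algebraic varieties}, Ann. of Math. \textbf{95} (1972).

\bibitem[CGLS19]{CGLS19} A.~Chau, H.~Ge, K.-F. Li and L.~Shen, \emph{The K\"ahler--Ricci flow with log canonical singularities}, arXiv:1906.04343.

\bibitem[CO75]{CO75} B.-Y. Chen and K.~Ogiue, \emph{Some characterizations of complex space forms in terms of Chern classes}, Quart. J. Math. Oxford \textbf{26} (1975).

\bibitem[CS26]{CS26} L.~Chen and Z.~Sha, \emph{Complete K\"ahler--Einstein cusps over Ricci-flat manifolds}, arXiv:2612.48099.

\bibitem[DFS23]{DFS23} V.~Datar, X.~Fu and J.~Song, \emph{K\"ahler--Einstein metrics near an isolated log-canonical singularity}, J. Reine Angew. Math. \textbf{797} (2023).

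\bibitem[FS26]{FS26} X.~Fu and J.~Song, \emph{Twisted K\"ahler--Einstein metrics and orbifold fundamental groups for log canonical pairs}, arXiv:2612.04996.

\bibitem[Gaf54]{Gaf54} M.~Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. \textbf{60} (1954).

\bibitem[Gra62]{Gra62} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962).

\bibitem[KN69]{KN69} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry}, vol.~II, Interscience, 1969.

\bibitem[Kob84]{Kob84} R.~Kobayashi, \emph{K\"ahler--Einstein metric on an open algebraic manifold}, Osaka J. Math. \textbf{21} (1984).

\bibitem[Kob85]{Kob85} R.~Kobayashi, \emph{Einstein--Kaehler metrics on open algebraic surfaces of general type}, T\^ohoku Math. J. \textbf{37} (1985).

\bibitem[LY86]{LY86} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986).

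\bibitem[LZ11]{LZ11} J.~Lott and Z.~Zhang, \emph{Ricci flow on quasiprojective manifolds}, Duke Math. J. \textbf{156} (2011); arXiv:0906.4496.

\bibitem[Mok12]{Mok12} N.~Mok, \emph{Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume}, Perspectives in analysis, geometry, and topology, Progr. Math. \textbf{296}, Birkh\"auser, 2012.

\bibitem[Mum77]{Mum77} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977).

\bibitem[ShW12]{ShW12} M.~Sherman and B.~Weinkove, \emph{Interior derivative estimates for the K\"ahler--Ricci flow}, Pacific J. Math. \textbf{257} (2012); arXiv:1107.1853.

\bibitem[ST08]{ST08} N.~Sesum and G.~Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu \textbf{7} (2008).

\bibitem[SW13]{SW13} J.~Song and B.~Weinkove, \emph{An introduction to the K\"ahler--Ricci flow}, in Lecture Notes in Math. \textbf{2086}, Springer, 2013; arXiv:1212.3653.

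\bibitem[Tsu88a]{Tsu88a} H.~Tsuji, \emph{Existence and degeneration of K\"ahler--Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. \textbf{281} (1988).

\bibitem[Tsu88b]{Tsu88b} H.~Tsuji, \emph{A characterization of ball quotients with smooth boundary}, Duke Math. J. \textbf{57} (1988).

\bibitem[TY87]{TY87} G.~Tian and S.-T. Yau, \emph{Existence of K\"ahler--Einstein metrics on complete K\"ahler manifolds and their applications to algebraic geometry}, Mathematical aspects of string theory, World Scientific, 1987.

\bibitem[TZ06]{TZ06} G.~Tian and Z.~Zhang, \emph{On the K\"ahler--Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B \textbf{27} (2006).

\bibitem[Yau93]{Yau93} S.-T. Yau, \emph{A splitting theorem and an algebraic geometric characterization of locally Hermitian symmetric spaces}, Comm. Anal. Geom. \textbf{1} (1993).

\bibitem[YZh09]{YZh09} Y.~Zhang, \emph{Miyaoka--Yau inequality for minimal projective manifolds of general type}, Proc. Amer. Math. Soc. \textbf{137} (2009).

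\bibitem[ZZh09]{ZZh09} Z.~Zhang, \emph{Scalar curvature bound for K\"ahler--Ricci flows over minimal manifolds of general type}, Int. Math. Res. Not. (2009).

\end{thebibliography}

\end{document}
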